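\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\III}{\mathit{III}}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\title[Substantial unfoldings and quasi-homogeneity]{When do substantial unfoldings characterize quasi-homogeneity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

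\begin{document}

\begin{abstract}
Breva Ribes and Oset Sinha conjectured that a finitely determined map-germ $(\C^n,0)\to(\C^p,0)$ with stable unfolding in the nice dimensions is quasi-homogeneous exactly when it has a substantial unfolding. We prove this for $n\ge p$, in any corank, and show that it fails for every positive value of $p-n$. For $p=n+1$ substantiality still implies quasi-homogeneity, and a weaker condition on liftable vector fields characterizes it. When $p-n\ge2$ there are counterexamples to both implications.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-homogeneity is defined by the existence of special coordinates, so one would like to recognize it without finding them. For a function with isolated singularity, Saito \cite{Sa} showed that it suffices for the function to lie in its Jacobian ideal. Scheja and Wiebe \cite{SW} obtained criteria in terms of derivations for isolated complete intersection singularities (ICIS). More recent criteria for varieties, also using vector fields, appear in \cite{LZ,MS}.

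A holomorphic map-germ $f\colon(\C^n,0)\to(\C^p,0)$ is \emph{quasi-homogeneous} if it is $\A$-equivalent to a weighted-homogeneous germ with positive weights and degrees. Let $F$ be a stable unfolding of $f$, with parameters $\Lambda_1,\dots,\Lambda_m$ in the target. A liftable vector field $\eta$ of $F$ is \emph{projectable} if it is tangent to $\{\Lambda=0\}$. We then call
\[
C=\Big(\frac{\partial\,\eta(\Lambda_j)}{\partial\Lambda_i}(0)\Big)_{j,i}
\]
its \emph{normal matrix}. The unfolding is \emph{weakly substantial} if some normal matrix is invertible, and \emph{substantial} if some normal matrix is invertible and diagonal. For $m=1$ the notion is due to Houston \cite{Ho}. The general definitions are due to Breva Ribes and Oset Sinha, as is the following statement.

\begin{conjecture}[\cite{BO}]\label{conj}
An $\A$-finite germ whose stable unfolding with fewest parameters is in the nice dimensions is quasi-homogeneous if and only if it has a substantial unfolding.
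\end{conjecture}

They prove the equivalence for $n=p$ in corank $1$, provided that the stable unfolding is minimal or the multiplicity is $3$ \cite[Theorems 4.3 and 4.4]{BO}. They also prove that quasi-homogeneous germs with \emph{good weights} have substantial unfoldings \cite[Theorem 3.7]{BO}. We know of no further cases in the literature.

Here we decide the conjecture for each value of $p-n$. Up to $\A$-equivalence, all stable unfoldings of $f$ are prisms on one minimal stable germ $G$. We call $f$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $G$ is in the nice dimensions;
\item $n\le p$ and $f$ has corank $1$;
\item $n>p$ and $G$ is quasi-homogeneous.
\end{itemize}
The germs in Conjecture \ref{conj} are admissible, and admissibility puts no bound on $n$. Stable admissible germs are quasi-homogeneous \cite[Section 7.4]{MN} and their trivial unfoldings are substantial, so only unstable germs need discussion.

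\begin{theorem}\label{thmA}
Let $f$ be admissible, $\A$-finite and unstable. Assume that $n\ge p$, or that $p=n+1$ and $f$ has corank $1$. The following are equivalent:
\begin{enumerate}
\item $f$ is quasi-homogeneous;
\item $f$ has a substantial unfolding;
\item all stable unfoldings of $f$ are weakly substantial.
\end{enumerate}
In particular, Conjecture \ref{conj} is true for $n\ge p$.
\end{theorem}

In fact one non-zero eigenvalue is enough. In this form the criterion extends to $p=n+1$ in any corank.

\begin{theorem}\label{thmB}
Let $f$ be admissible, $\A$-finite and unstable, with $p\le n+1$, and let $F$ be a stable unfolding with fewest parameters. Then $f$ is quasi-homogeneous if and only if some normal matrix of $F$ is not nilpotent. If any stable unfolding of $f$ is weakly substantial, then $f$ is quasi-homogeneous.
\end{theorem}

So for $p=n+1$ the conjecture holds for all germs with a one-parameter stable unfolding. Neither theorem extends to larger values of $p-n$.

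\begin{theorem}\label{thmC}
The following germs are $\A$-finite and have stable unfoldings in the nice dimensions.
\begin{enumerate}
\item The germ $(x,y)\mapsto(x^2,y^3,(x+y)^5)$. It is homogeneous and has no weakly substantial unfolding.
\item For $p\ge2n\ge4$ and $s\in\{7,11\}$, the germ
\[
f_s=(x_1,\dots,x_{n-1},\,x_1y,\dots,x_{n-1}y,\,y^4,\,y^9+x_1y^s,\,0,\dots,0).
\]
The germ $f_7$ is weighted-homogeneous and has no weakly substantial unfolding. The germ $f_{11}$ has a substantial unfolding and is not quasi-homogeneous.
\end{enumerate}
\end{theorem}

Thus the conjecture holds for all germs with a given value of $p-n$ exactly when $p-n\le0$. The implication from substantiality to quasi-homogeneity holds exactly when $p-n\le1$. We do not list the individual pairs with $n<p<2n$ at which counterexamples occur.

From \cite{BO} we take the idea of controlling all eigenvalues of a liftable field through those in the parameter directions, and the use of the Poincar\'e--Dulac form. In Section \ref{sec:prel} this turns the problem into one about gradings with weights of either sign. Section \ref{sec:weights} derives inequalities for these weights from the stability of $f$ away from the origin. Sections \ref{sec:ge} and \ref{sec:plus} prove Theorems \ref{thmA} and \ref{thmB}, and Section \ref{sec:ex} contains the counterexamples.

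\section{Preliminaries}\label{sec:prel}

We use the notation of \cite{MN}. Throughout, $f$ is $\A$-finite and unstable, and $e_j$ denotes a standard basis vector. Put
\[
N\A_ef=\theta(f)/T\A_ef,\qquad M=M(f)=\frac{N\A_ef}{\m_pN\A_ef}=\frac{\theta(f)}{T\K_ef+\C^p}.
\]
The least number of parameters of a stable unfolding is $\dim M$. We need the following form of Damon's isomorphism \cite{Da}.

\begin{lemma}\label{damon}
Let $F=(f_\lambda,\lambda)$ be a stable unfolding with $m$ parameters. Sending $e_i$ to $\dot f_i=\partial f_\lambda/\partial\lambda_i|_{\lambda=0}$ gives an isomorphism
\[
\OO_p^m\big/d\Lambda(\Lift F)|_{\Lambda=0}\cong N\A_ef.
\]
\end{lemma}

\begin{proof}
Map $\OO_{p+m}^m$ to $\OO_{n+m}^p/(d_xf_\lambda(\OO_{n+m}^n)+F^*\OO_{p+m}^p)$ by $e_i\mapsto\partial f_\lambda/\partial\lambda_i$. This map is onto by stability, and its kernel is $d\Lambda(\Lift F)$ by the definition of liftability. Now reduce modulo $\Lambda$.
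\end{proof}

Let $(\xi,\eta)$ be an \emph{$f$-related pair}, that is, $df(\xi)=\eta\circ f$. Both fields vanish at $0$. Otherwise their flows would produce a curve of unstable points, against the Mather--Gaffney criterion. The operator
\[
L(v)=(d\eta\circ f)\,v-\xi(v),\qquad v\in\theta(f),
\]
satisfies $L(df(\zeta))=df([\zeta,\xi])$ and $L(\zeta\circ f)=[\zeta,\eta]\circ f$, and it preserves $f^*\m_p\theta(f)$. Hence it acts on $M$. This action is compatible with changes of coordinates.

\begin{prop}\label{normal}
Let $F$ be as in Lemma \ref{damon} and let $\pi\colon\C^m\to M$ be the surjection $e_i\mapsto\dot f_i$. A matrix $C$ is a normal matrix of $F$ if and only if $\pi C=L\pi$ for some $f$-related pair. In particular, $F$ is weakly substantial if and only if some $L$ is invertible on $M$.
\end{prop}

\begin{proof}
A projectable field and its lift restrict to an $f$-related pair. Differentiating the lifting equation with respect to $\lambda_i$ at $\lambda=0$ gives $L\dot f_i=\sum_jC_{ji}\dot f_j$ in $M$.

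Conversely, we extend a pair $(\xi,\eta)$ as in \cite{NO}. Write $\eta\circ F-dF(\xi)=\sum\lambda_ih_i$. By stability $h_i=dF(\xi^i)-\eta^i\circ F$ for some fields $\xi^i,\eta^i$. Then $\eta+\sum\Lambda_i\eta^i$ is liftable and projectable, and its normal matrix $C'$ satisfies $\pi C'=L\pi$. If also $\pi C=L\pi$, the columns of $C-C'$ lie in $\ker\pi$. By Lemma \ref{damon} they have the form $d\Lambda(\zeta_i)(0)$ with $\zeta_i\in\Lift F$. Adding $\sum\Lambda_i\zeta_i$ changes $C'$ into $C$.

Finally, $L$ has an invertible lift to $\C^m$ exactly when it is invertible.
\end{proof}

A \emph{grading} assigns a rational weight, of any sign, to each coordinate. A function is homogeneous of degree $d$ if all its monomials have degree $d$. A map is \emph{graded} if the degree $d_j$ of its $j$-th component is the weight of the $j$-th target coordinate. The vector field $a\,\partial/\partial x_i$ has \emph{degree} $\deg a-\deg x_i$. The element $a\,e_j\in\theta(f)$ has \emph{weight} $d_j-\deg a$. With this convention the weights of $M$ are the eigenvalues of $L$ for the pair of Euler fields. A graded space is \emph{positive} if all its weights are positive, and \emph{definite} if they are all positive or all negative.

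After clearing denominators, a grading is a circle action. By averaging, homogeneous components of convergent series converge. For the same reason the usual proofs of the implicit function theorem, the splitting lemma and the $\K$-versality theorem give graded versions of these results, which we use freely.

\begin{prop}\label{graded}
If some $L$ is not nilpotent on $M$, then $f$ is $\A$-equivalent to a graded germ for which $M$ has a non-zero weight. If $f$ is graded and no weight of $M$ is zero, then $f$ has a substantial unfolding and all its stable unfoldings are weakly substantial.
\end{prop}

\begin{proof}
Take the Jordan decompositions of $\xi$ and $\eta$ on the algebras of jets of each order. In the limit we obtain formal fields $\xi_S,\eta_S$, which are diagonal in suitable formal coordinates. Since $f^*$ intertwines $\eta$ and $\xi$, it intertwines $\eta_S$ and $\xi_S$. The operator $L_S$ of this pair commutes with $L$, and $L-L_S$ is nilpotent on jets. So $L_S$ and $L$ have the same eigenvalues on $M$.

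In the new coordinates $f$ is a formal map, graded by complex weights. A sufficiently high truncation is still graded, is $\A$-equivalent to $f$ by finite determinacy, and has the same graded space $M$. Apply to all weights a $\mathbb Q$-linear map $\C\to\mathbb Q$ that kills no non-zero weight of $M$. This proves the first claim.

For the second, choose a homogeneous basis $v_i$ of $M$. The stable unfolding $(f+\sum\lambda_iv_i,\lambda)$ is graded, and its Euler field shows that it is substantial. Proposition \ref{normal} gives the rest.
\end{proof}

\section{Weights of a graded map-germ}\label{sec:weights}

The first lemma is a version with parameters of an argument of Saito \cite{Sa} and Scheja--Wiebe \cite{SW}.

\begin{lemma}\label{saito}
Let $\gamma(t,z)$ be a graded germ with $m\ge1$ components, with least degree $\mu_-$ and greatest degree $\mu_+$. Assume that $\gamma_0=\gamma(0,\cdot)$ has zero $1$-jet and is a submersion at each point of $\gamma_0^{-1}(0)\setminus\{0\}$. After a change of coordinates $(t,z)\mapsto(t,z')$ and a change of the weights of $z$ alone, $\gamma$ is graded with the same degrees and every weight $\kappa$ of $z$ satisfies
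\begin{equation}\label{K}
\kappa>0\ \Rightarrow\ \kappa<\mu_+,\qquad \kappa<0\ \Rightarrow\ \kappa>\mu_-.
\end{equation}
If $\mu_->0$, the weights of $z$ are then positive. No change is needed if they were positive to begin with.
\end{lemma}

\begin{proof}
Let $K_\kappa$ be the weight spaces of the $z$-space, and let $\kappa_\pm$ be the extreme weights. Suppose $\gamma_0$ vanishes on $K_\kappa\neq0$. Then its Jacobian matrix has rank $m$ on $K_\kappa\setminus\{0\}$, and an entry $\partial\gamma_i/\partial z_j$ can be non-zero there only if
\begin{equation}\label{entry}
\deg\gamma_i=\deg z_j+l\kappa\quad\text{for some integer }l\ge1.
\end{equation}

Suppose \eqref{K} fails. Changing all signs if necessary, we have $\kappa_+>0$ and $\kappa_+\ge\mu_+$. Then $\gamma_0$ vanishes on $K_{\kappa_+}$, so $\mu_-\ge\kappa_-+\kappa_+$ by \eqref{entry}. It follows that $\kappa_-\le0$ and $\kappa_-<\mu_-$. Hence $\gamma_0$ also vanishes on $K_{\kappa_-}$, and $\mu_+\le\kappa_++\kappa_-$. So all components have degree $\mu=\kappa_++\kappa_-$.

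On $K_{\kappa_\pm}$ only the columns of weight $\kappa_\mp$ can be non-zero, and the rank drops exactly at the origin. The bound for the codimension of a determinantal locus gives
\[
\dim K_{\kappa_\pm}\le\dim K_{\kappa_\mp}-m+1.
\]
Therefore $m=1$. Moreover $\gamma$ contains a product $z_+z_-$ of variables of weights $\kappa_\pm$, and contains neither $z_+^2$ nor $z_-^2$. By the splitting lemma we may write $\gamma=z_+z_-+\gamma'$, with $\gamma'$ independent of $z_\pm$. Give both $z_\pm$ the weight $\mu/2$. Fewer variables now violate \eqref{K}, and we repeat.

Finally let $\mu_->0$. Negative weights are excluded by \eqref{K}. If $K_0\ne0$, then $\gamma_0$ vanishes on it, and \eqref{entry} gives a variable of weight $\mu_+$, against \eqref{K}.
\end{proof}

\subsection{The basic inequalities}

From now until Section \ref{sec:ex}, $f$ is graded. In homogeneous coordinates it is an unfolding of a graded germ $\varphi\colon(\C^r,0)\to(\C^{r+p-n},0)$ of rank $0$. Write $u_j$ for the degrees of the components of $\varphi$, and $W$ for the graded target of $f$.

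\begin{remark}\label{definite}
If $W$ is definite, then $f$ is quasi-homogeneous. Indeed, we may assume that $W$ is positive. Write $f(z,t)=(\gamma(t,z),t)$ with $\gamma_0=\varphi$ and apply Lemma \ref{saito}.
\end{remark}

Let $B=\theta(\varphi)/T\K_e\varphi$. Choose homogeneous representatives $v_i$ of a basis, including the constants $e_j$, and put $\varphi_b=\varphi+\sum b_iv_i$. The minimal stable germ is the projection
\[
G\colon S=\{(x,b):\varphi_b(x)=0\}\longrightarrow B.
\]
By $\K$-versality, $f$ is the pull-back of $G$ by a graded map $g\colon W\to B$. The image of $dg_0$ contains the $e_j$, and its cokernel is $M$. Split $B=\im dg_0\oplus M$, with coordinates $(t,s)$. In suitable homogeneous coordinates $(t,z)$ on $W$ we have $g(t,z)=(t,\gamma(t,z))$, where $\gamma$ has zero $1$-jet. Two facts will be used repeatedly: \emph{each $u_j$ is a weight of $W$, and each weight of $B$ is a weight of $W$ or of $M$.}

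Let $K$ be the $z$-space and put $\Lambda=s-\gamma(t,z)$. Then $W=\{\Lambda=0\}\subset B\times K$, and $G\times\mathrm{id}_K$ is a stable unfolding of $f$ with parameters $\Lambda$. Let $\eta_i$ be homogeneous generators of $\Lift G$. They vanish at $0$, since $G$ is minimal. By Lemma \ref{damon} and $\A$-finiteness,
\begin{equation}\label{span}
\text{the vectors $\eta_i(\Lambda)$ and $\partial\Lambda/\partial z_j$ span $M$ at each point of $W\setminus\{0\}$.}
\end{equation}
All these vectors vanish at $0$. Taking $t=s=0$ in \eqref{span}, we see that Lemma \ref{saito} applies to $\gamma$. We may therefore assume \eqref{K}, where $\mu_\pm$ are the extreme weights of $M$. This does not alter the gradings of $G$ and $M$, and it alters nothing if $W$ is positive.

Let $\rho_-\le0\le\rho_+$ be lower and upper bounds for the degrees of the $\eta_i$. A \emph{carrier} of a non-zero homogeneous vector $v\in B$ is a graded subspace of $B$ that contains $v$ and the values along $\C v$ of all liftable fields of $G$.

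\begin{lemma}\label{bounds}
\begin{enumerate}
\item[(a)] Let $w$ be a weight of $W$. If $w\ge0$, then $\mu_-\ge w-\rho_+$. If $w\le0$, then $\mu_+\le w-\rho_-$.
\item[(b)] Let $T$ be a carrier of a vector $v$ of weight $w$. If $w\ge0$, then $\mu_+$ is at least the least weight of $T$. If $w\le0$, then $\mu_-$ is at most the greatest weight of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $w\ge0$. Let $\Lambda_1$ be a component of $\Lambda$ of degree $\mu_-$. A homogeneous function that vanishes at $0$, but not identically on an axis of weight $w$, has degree at least $w$. Suppose this happens for $\partial\Lambda_1/\partial z_j$, where $z_j$ has weight $\kappa$. Then $\mu_--\kappa\ge w$. So $\kappa\le\mu_-$, hence $\kappa\ge0$ by \eqref{K}, and therefore $\mu_-\ge w$.

For (a), apply \eqref{span} on an axis of $W$ of weight $w$. Either the case just discussed occurs, or some $\eta_i(\Lambda_1)$ is non-zero on the axis. In the latter case $\mu_-+\deg\eta_i\ge w$.

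For (b), suppose all weights of $T$ exceed $\mu_+$. Then $w>\mu_+$, so $\Lambda$ vanishes on the line $\C v\times\{0\}$. By the first paragraph, so do all $\partial\Lambda_1/\partial z_j$. The derivatives of $\Lambda_1$ in homogeneous directions of $T$ have negative degree, so they too vanish on the line. Hence all $\eta_i(\Lambda_1)$ vanish there, contradicting \eqref{span}.
\end{proof}

\begin{remark}\label{carrier}
A field $\eta$ is liftable for $G$ if and only if
\begin{equation}\label{lift}
\textstyle\sum_i\eta(b_i)\,v_i\in d_x\varphi_b(\OO_S^r).
\end{equation}
So its value at $\epsilon v$ lies in the kernel of $B\to\theta(\varphi_{\epsilon v})/T\K_e\varphi_{\epsilon v}$. This map is onto by openness of versality. Suppose that the germs $\varphi+\epsilon v$, $\epsilon\neq0$, are related by rescaling coordinates and have $\K_e$-codimension $\dim B-1$. Then the kernel is $\C v$, so $\C v$ is a carrier of $v$.
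\end{remark}

\subsection{Degrees of the liftable vector fields}

In this subsection $p-n\in\{0,1\}$, and $Q$ is the local algebra of $\varphi$, with maximal ideal $\m$. Since $\varphi$ vanishes on no axis, the variables have weight zero if all $u_j=0$, and have positive weights if all $u_j>0$. Put $J=\sum u_j-\sum\deg x_i$.

\begin{lemma}\label{degrees}
The module $\Lift G$ has homogeneous generators whose degrees are those of $\Der Q$ and, if $p=n+1$, the numbers $J-\deg a_j-u_j$ for homogeneous $(a_j)\ne0$ in
\[
Z=\Big\{(a_j)\in Q^{r+1}:\ \sum_ja_j\,\partial\varphi_j/\partial x_i=0\text{ for all }i\Big\}.
\]
If $\varphi_{r+1}=0$, these additional degrees are the numbers $u_{r+1}-b$, where $b$ runs through the weights of $B$.
\end{lemma}

\begin{proof}
Let $N$ be the cokernel of $d_x\varphi_b\colon\OO_S^r\to\OO_S^{r+p-n}$. This map is injective because $G$ is finite. By \eqref{lift}, $\Lift G$ is the kernel of the surjection $\theta_B\to N$, which is an isomorphism modulo $\m_B$. So $\Lift G/\m_B\Lift G\cong\Tor_1^{\OO_B}(N,\C)$. There is an exact sequence
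\[
H^r\xrightarrow{d\varphi}H^{r+p-n}\to\Tor_1^{\OO_B}(N,\C)\to Q^r\xrightarrow{d\varphi}Q^{r+p-n},
\]
where $H=\Tor_1^{\OO_B}(\OO_S,\C)$ is the first Koszul homology of $\varphi$. Here the basis vectors of the source and target of $d\varphi$ have degrees $-\deg x_i$ and $-u_j$.

The kernel on the right is $\Der Q$. If $p=n$, then $H=0$. If $p=n+1$, then $H\cong\operatorname{Ext}^r_{\OO_r}(Q,\OO_r)$. By local duality this is the dual of $Q$, with degree $d$ paired with degree $J-d$. So the cokernel on the left is dual to $Z$. If $\varphi_{r+1}=0$, then $H$ is free over $Q$ on a generator of degree $u_{r+1}$, and that cokernel is a shifted copy of $B$.
\end{proof}

We now recall Mather's classification \cite{Ma}, in the complex form given in \cite[Figures 1 and 2]{Ri}. If $f$ is admissible, then $Q$ is defined by one of the following ideals. The last column gives $\dim B$ when $p=n+1$.
\[
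\begin{array}{l|l|c}
A_l&(x^{l+1})&2l+1\\
I_{a,b}&(xy,\,x^a+y^b),\quad 2\le a\le b&2(a+b)\\
C_2&(x^2,\,y^3)&13\\
C_4&(x^2+y^3,\,xy^2)&15\\ \hline
\III_{a,b}&(x^a,\,xy,\,y^b),\quad 2\le a\le b&2(a+b)-1\\
C_1,\ C_5&(x^2,\,xy^2,\,y^c),\quad c=3,4&12,\ 15\\
C_3&(x^2+y^3,\,xy^2,\,y^4)&14\\
D_1&(x^2+y^2+z^2,\,xy,\,xz,\,yz)&13\\
D_2&(x^2,\,y^2,\,z^2,\,xy+xz)&14\\
D_3&(x^2-y^2+z^3,\,xy,\,xz,\,yz)&15\\
D_4&(x^2+yz,\,xz,\,y^2,\,z^2)&15
\end{array}
\]
Only the complete intersections, above the line, occur for $p=n$. For $I_{2,2}$ we use the presentation $(x^2,y^2)$.

In each case a derivation that commutes with all diagonal derivations is itself diagonal. So the diagonal automorphisms contain a maximal torus of $\operatorname{Aut}Q$. Maximal tori are conjugate. Hence, after a graded $\K$-equivalence, $\varphi$ is the listed system of generators in homogeneous variables. If $p=n+1$ and $Q$ is a complete intersection, a zero component is appended.

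\begin{lemma}\label{ci}
Let $Q$ be one of the listed complete intersections, with equations of degrees $u_1,\dots,u_r$. Every degree of $\Der Q$ has the form $\sum s_ju_j$ with $s_j\ge0$ and $\sum s_j<1$. It also lies between the least and the greatest degree of $Q$.
\end{lemma}

\begin{proof}
For $A_l$ the derivations are spanned by $x^i\partial_x$, $1\le i\le l$. For $(x^2,y^c)$ with $c=2,3$ we have $\Der Q=Qx\partial_x\oplus Qy\partial_y$. The degrees are those of $y^j$ with $j\le c-1$ and of $xy^j$ with $j\le c-2$. The claims follow, since $\frac12+\frac{c-2}{c}<1$.

In the other cases every grading is a multiple of a positive one, which it suffices to consider. Derivations preserve $\m$. For $I_{a,b}$ the top degree of $Q$ is $u_2$, so all derivations have degree less than $u_2$. One of negative degree would be a multiple of $y^j\partial_x$ with $j<b/a$, but this sends $xy$ to $y^{j+1}\neq0$. For $C_4$, with weights $(3,2)$, the top degree is $8$, so derivations have degree at most $6<u_2$. The only candidate of negative degree is $y\partial_x$, which is not a derivation.
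\end{proof}

\section{The case $n\ge p$}\label{sec:ge}

\begin{prop}\label{ge}
Let $f$ be admissible, with $n\ge p$. If $B$ has a non-zero weight, then $W$ and $M$ are both positive, after changing all signs if necessary.
\end{prop}

\subsection{Equidimensional case}

\begin{proof}[Proof for $n=p$]
Some $u_j$ is non-zero, so we may assume that $u=\max u_j>0$. By Lemmas \ref{degrees} and \ref{ci} we can take $\rho_+<u$. Lemma \ref{bounds}(a) gives $\mu_->0$. If some $u_j$ were negative, the same argument would give $\mu_+<0$. So all $u_j\ge0$, and we can take $\rho_-=0$. A weight $w\le0$ of $W$ would now give $\mu_+\le0$. Hence $W$ is positive.
\end{proof}

\subsection{Positive-dimensional fibre case}

We use the following theorem (\cite{Al}; see also \cite[(5.2)]{Ke} for dimension at least $2$). The derivations of a weighted-homogeneous ICIS of positive dimension are generated by the Euler field and the Hamiltonian fields. The latter are given by maximal minors of the Jacobian matrix, and they annihilate the equations. The next lemma plays the role of \cite[Lemma 4.1]{BO}.

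\begin{lemma}\label{eigen}
Suppose $n>p$ and $G$ is quasi-homogeneous. The eigenvalues of any liftable field of $G$ form a multiple of a fixed vector with positive entries.
\end{lemma}

\begin{proof}
Use coordinates in which $G$ is weighted-homogeneous, with Euler fields $\chi_S$ and $\chi_B$. In this proof degrees refer to that positive grading. Let $(\xi,\eta)$ be a homogeneous $G$-related pair of degree at most $0$. As $\eta(0)=0$, the field $\xi$ is tangent to the ICIS $G^{-1}(0)$. Thus
\[
\xi=c\chi_S+\xi'+\textstyle\sum G_i\xi_i,\qquad c\in\C,\quad dG(\xi')=0.
\]
Write $\eta-c\chi_B=\sum b_i\zeta_i$. Then $\sum G_i(\zeta_i\circ G-dG(\xi_i))=0$. The $G_i$ form a regular sequence, so each bracket lies in $G^*\m_B\theta(G)$. Hence $\zeta_i(0)\in T\K_eG$, and $\zeta_i(0)=0$ by minimality.

The linear part of an arbitrary liftable field is therefore $c\chi_B$ plus terms of positive degree. Its matrix is triangular, with the diagonal of $c\chi_B$.
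\end{proof}

\begin{proof}[Proof of Proposition \ref{ge} for $n>p$]
By admissibility $G$ is quasi-homogeneous. Apply Lemma \ref{eigen} to the Euler field of the given grading of $B$. Up to sign, $B$ is positive, and hence so are $M$ and $\im dg_0$. The weights of $z$ are positive by Lemma \ref{saito}.
\end{proof}

\section{The case $p=n+1$}\label{sec:plus}

\begin{prop}\label{plus}
Let $f$ be admissible, with $p=n+1$.
\begin{enumerate}
\item If $M$ has a non-zero weight, then $W$ is definite.
\item If $W$ is positive, then $M$ has a non-zero weight. If moreover $f$ has corank $1$, then $M$ is positive.
\end{enumerate}
\end{prop}

Write $w_\pm$ and $b_\pm$ for the extreme weights of $W$ and $B$. In each proof of (1) we assume that $M$ has a non-zero weight and that $w_-\le0\le w_+$, and we derive a contradiction.

\subsection{Complete intersection case}

Here $\varphi=(\varphi',0)$, and the last component has an arbitrary degree $d$. Let $G'\colon S'\to B'$ be the minimal stable germ of $\varphi'$, so that $B=B'\oplus Qe_{r+1}$. Let $u_\pm$ be the extreme degrees of the components of $\varphi'$, and $\rho'_\pm$ those of $\Der Q$.

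Restrict \eqref{lift} to $B'$. A basis of $Q$ is a basis of $\OO_{S'}$ over $\OO_{B'}$, so the last row shows that $\eta$ is tangent to $B'$. The other rows show that its restriction is liftable for $G'$. Hence a vector in $B'$ of weight $w\ge0$ has a carrier with all weights at least $w-\rho'_+$, and symmetrically for $w\le0$. By Lemma \ref{bounds}(b), every weight $w$ of $B'$ satisfies
\begin{equation}\label{Bprime}
w\ge0\ \Rightarrow\ \mu_+\ge w-\rho'_+,\qquad w\le0\ \Rightarrow\ \mu_-\le w-\rho'_-.
\end{equation}
In particular, by Lemma \ref{ci},
\begin{equation}\label{signs}
u_+>0\ \Rightarrow\ \mu_+>0,\qquad u_-<0\ \Rightarrow\ \mu_-<0.
\end{equation}
By Lemmas \ref{degrees} and \ref{ci} we can take $\rho_+=d-b_-$ and $\rho_-=d-b_+$.

\begin{proof}[Proof of (1)]
We have $w_-\le d\le w_+$, and Lemma \ref{bounds}(a) gives
\begin{equation}\label{width}
w_++b_--d\le\mu_-\le\mu_+\le w_-+b_+-d.
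\end{equation}

Suppose first that $\mu_-=b_-$. Then $w_+=d$. If $b_+>d$, then $b_+$ is a weight of $M$, and \eqref{width} gives $w_-=d$. All weights of $W$ then vanish, hence so do those of $B$, which is impossible. Thus $b_+=d$. It follows that $Q$ has no negative degrees and that $\mu_+\le w_-\le0$. By \eqref{signs} we get $u_\pm=0$. The weights of $B$ are then $0$ and $d\ge0$, so those of $M$ all vanish, a contradiction. The case $\mu_+=b_+$ is symmetric.

Otherwise $b_\pm$ are both weights of $W$. Then \eqref{width} forces $w_\pm=b_\pm$, and $M$ has the single weight $\mu=b_++b_--d$. We may assume $\mu>0$. By \eqref{signs} we have $u_-\ge0$, so $\rho'_-=0$. Now \eqref{Bprime} shows that $B'$ is positive. In particular the variables of $\varphi$ have positive weights.

Let $\sigma$ be the top degree of $Q$, so that $\rho'_+<\sigma$. Since $b_-=w_-\le0$, we have $b_-=d-\sigma$. Hence $b_+=\mu+\sigma>d$, which forces $b_+=u_+$. So $\mu=u_+-\sigma<u_+-\rho'_+$, contradicting \eqref{Bprime}.
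\end{proof}

\begin{proof}[Proof of (2)]
We have $\mu_+>0$ by \eqref{signs}. Suppose that $f$ has corank $1$ and $\mu_-\le0$. Then $B'$ is positive and $b_-=d-\sigma\le0$, with $\sigma$ the top degree of $Q$. As $W$ is positive, $\mu_-=b_-$. Lemma \ref{bounds}(a) gives $w_+\le d\le\sigma$. This is impossible, because $w_+\ge u_1>\sigma$.
\end{proof}

\subsection{Non-complete intersection case}

For $C_3$, $D_1$ and $D_3$ the grading of $\varphi$ is unique up to a scalar. Since $G$ is quasi-homogeneous, $B$ is definite or has all weights zero. Both assertions follow, using Lemma \ref{saito} for the weights of $z$.

Next consider $\III_{2,2}$, and let $x,y$ have weights $\alpha,\beta$. The grading is non-trivial, so by symmetry we may assume $\beta\ge|\alpha|$ and $\beta>0$. The germ $(x^2,xy,y^2+\epsilon x)$ has type $A_2$, of $\K_e$-codimension $\dim B-2$, and its $\K_e$-tangent space contains $xe_3$ and $ye_3$. By Remark \ref{carrier} these two vectors span a carrier of $xe_3$. Their weights are $2\beta-\alpha$ and $\beta$, so $\mu_+\ge\beta$. This proves (2).

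For (1), we have $Z=\m^{\oplus3}$, and Lemma \ref{degrees} gives the degrees
\[
0,\quad \pm(\alpha-\beta),\quad 2\alpha-\beta,\quad \alpha,\quad \beta,\quad 2\beta-\alpha.
\]
We apply Lemma \ref{bounds}(a). If $\alpha>0$, it gives $\mu_+\le\beta-\alpha<\beta$. If $\alpha\le0$, take $\rho_+=2\beta-\alpha$ and $\rho_-=2\alpha-\beta$. The weight $2\beta$ of $W$ gives $\mu_-\ge\alpha>2\alpha-\beta$. So the weight $2\alpha-\beta$ of $ye_1\in B$ is a weight of $W$, and $\mu_+\le0$. Both cases contradict $\mu_+\ge\beta$.

The other algebras share one numerical property.

\begin{lemma}\label{cone}
Let $Q$ be $\III_{a,b}$ with $b\ge3$, or one of $C_1,C_5,D_2,D_4$. There are a vector $v\in B$, of weight $\omega$, and a degree $u\in\{u_j\}$ such that:
\begin{enumerate}
\item[(i)] $v$ has a carrier whose weights have the form $l\omega$ with $l\ge1$;
\item[(ii)] $\Lift G$ is generated in degrees of the form $h\omega+ku$ with $h>-1$ and $0\le k\le1$.
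\end{enumerate}
Here $l,h,k$ are rational.
\end{lemma}

\begin{proof}
In two variables, let $x,y$ have weights $\alpha,\beta$.

\emph{Type $\III_{a,b}$.} Take $v=y^{b-1}e_1$, $\omega=a\alpha-(b-1)\beta$ and $u=b\beta$. The germ $\varphi+\epsilon v$ has type $I_{a,b-1}$, so $\C v$ is a carrier by Remark \ref{carrier}. We have $J=a\alpha+b\beta$ and
\[
\Der Q=(x,y^{b-1})\partial_x\oplus(y,x^{a-1})\partial_y,\qquad Z=\m\oplus(x^{a-1},y^{b-1})\oplus\m.
\]
By Lemma \ref{degrees} the degrees are
\[
0,\quad i\alpha,\quad j\beta,\quad b\beta-i\alpha,\quad a\alpha-j\beta,\quad (b-1)\beta-\alpha,\quad(a-1)\alpha-\beta,
\]
with $1\le i<a$ and $1\le j<b$. Substituting $\alpha=(\omega+(b-1)\beta)/a$ gives (ii). For the last degree this uses $(a-1)(b-1)\ge a$.

\emph{Types $C_1$ and $C_5$.} Take $v=y^{c-1}e_1$, $\omega=2\alpha-(c-1)\beta$ and $u=c\beta$. The germ $\varphi+\epsilon v$ has type $\III_{3,3}$ or $C_3$ respectively, so $\C v$ is a carrier. We have $J=2\alpha+(c+1)\beta$ and
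\[
\Der Q=(x,y^2)\partial_x\oplus\m\,\partial_y,\qquad Z=(x,y^2)\oplus(x,y^{c-2})\oplus\m.
\]
The degrees are
\begin{gather*}
j\beta\ \ (0\le j\le c-1),\qquad j\beta-\alpha\ \ (2\le j\le c+1),\\
\alpha+j\beta\ \ (|j|\le1),\qquad 2\alpha-j\beta\ \ (0\le j\le c-2).
\end{gather*}
Substituting $\alpha=(\omega+(c-1)\beta)/2$ gives (ii).

\emph{Types $D_2$ and $D_4$.} The weights of $(x,y,z)$ are $(\alpha+\delta,\alpha,\alpha)$ and $(\alpha+\delta,\alpha,\alpha+2\delta)$ respectively. We compute with $\alpha,\delta$ as indeterminates. Take $\omega=2\delta$ and $u=2\alpha$. In both cases $\m^3=0$, and $\m^2$ has basis $yz,xy$ for $D_2$ and $xy,x^2$ for $D_4$.

The space $B$ is spanned by $4$ constant vectors, $9$ linear ones, and a space $T$ of quadratic ones. So $\dim T=1$ for $D_2$ and $\dim T=2$ for $D_4$. The linear vectors span a complement of the partial derivatives of $\varphi$. Hence, near the origin, $\varphi_b$ has zero $1$-jet at a point exactly when that point is $0$ and $b\in T$. Thus $T$ is the image of the corank $3$ locus of $G$, and liftable fields are tangent to it.

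Now $T$ is the cokernel of the map $\mathfrak{gl}_3\to(\m^2)^{\oplus4}$ induced by $d\varphi$. For $D_2$ the weight $2\delta$ occurs in the target and not in the source. For $D_4$ the weights $2\delta$ and $3\delta$ have multiplicities $2,1$ in the target and $1,0$ in the source. So the weights of $T$ are $2\delta$ for $D_2$ and $2\delta,3\delta$ for $D_4$. This gives (i).

The entries of the elements of $\Der Q$ and of $Z$ lie in $\m$. Also $J=5\alpha+2\delta$ for $D_2$ and $J=5\alpha+6\delta$ for $D_4$. It follows that all degrees in Lemma \ref{degrees} have the form $j\alpha+i\delta$ with $0\le j\le2$ and $i\ge-1$. The only possible exception is $y\partial_z$ for $D_4$, but it sends $z^2$ to $2yz\neq0$ and so is not a derivation. This gives (ii).
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{plus}]
Let $Q$ be as in Lemma \ref{cone}. For (1) we may assume $\omega\ge0$. Note that $w_-\le\min(0,u)$.

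If $\omega>0$, then (i) and Lemma \ref{bounds}(b) give $\mu_+\ge\omega$. By (ii) we can take $\rho_->\min(0,u)-\omega$. Then $\mu_+\le w_--\rho_-<\omega$, a contradiction. If $\omega=0$, we may assume $u\ge0$ and take $\rho_-=0$ and $\rho_+=u$. Lemma \ref{bounds}(a) gives $\mu_-\ge0\ge\mu_+$, again a contradiction.

For (2), suppose that $W$ is positive and all weights of $M$ vanish. Then $\omega=0$, by (i) and Lemma \ref{bounds}(b). For $\III_{a,b}$ and $C_5$ all the degrees listed above are then less than $u$, so $\mu_->0$ by Lemma \ref{bounds}(a).

For $C_1$, $D_2$ and $D_4$ all variables have the same positive weight. Take $v'=xye_3$, $xe_2$ and $ze_3$ respectively. Then $v'$ has positive weight, and $\varphi+\epsilon v'$ has type $\III_{2,4}$, $C_2$ and $C_3$ respectively. By Remark \ref{carrier}, $\C v'$ is a carrier, so $\mu_+>0$. In every case we have a contradiction.
\end{proof}

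\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Suppose that some stable unfolding is weakly substantial, or that one with fewest parameters has a normal matrix that is not nilpotent. By Proposition \ref{normal} some $L$ is not nilpotent on $M$. By Proposition \ref{graded} we may assume that $f$ is graded and that $M$ has a non-zero weight. Propositions \ref{ge} and \ref{plus}(1) show that $W$ is definite. So $f$ is quasi-homogeneous, by Remark \ref{definite}.

Conversely, let $f$ be weighted-homogeneous. By Propositions \ref{ge} and \ref{plus}(2), $M$ has a non-zero weight. Proposition \ref{normal}, applied to the Euler fields, completes the proof of Theorem \ref{thmB}. Under the hypotheses of Theorem \ref{thmA} the space $M$ is positive, and Proposition \ref{graded} completes the proof.
\end{proof}

\section{Counterexamples}\label{sec:ex}

The first two examples prove Theorem \ref{thmC}. Recall that the pair $(N,N+k)$, $k\ge0$, is in the nice dimensions whenever $N\le6k+7$.

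\begin{example}
The germ $f=(x^2,y^3,(x+y)^5)$ is one of the $\A$-finite reflection maps of Pe\~nafort Sanchis \cite[Example 16]{Pe}. Its local algebra is $C_2$. So $\dim M=10$, and $f$ has a stable unfolding in the nice pair $(12,13)$.

Consider an $f$-related pair of degree $0$. Since $\xi(x^2)\in\C x^2$ and $\xi(y^3)\in\C y^3$, we have $\xi=ax\partial_x+by\partial_y$. Moreover $(x+y)^4(ax+by)$ lies in the span of $(x+y)^5$ and $x^2y^3$, so $a=b$. The components of $f$ satisfy no relation of degree at most $5$. Hence the pair is a multiple of the Euler pair, and there are no non-zero pairs of negative degree.

Every $L$ is therefore triangular on $M$, with eigenvalues proportional to the weights. The element $y^2e_1$ has weight $0$. It is non-zero in $M$, because first components of elements of $T\K_ef$ lie in $(x,y^3)$. So no $L$ is invertible, and by Proposition \ref{normal} no stable unfolding is weakly substantial.

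In the terminology of \cite{BO}, this germ does not have good weights. Thus that hypothesis is not automatic in the nice dimensions, contrary to \cite[Remark 3.6]{BO}. The stable germ is quasi-homogeneous, but not for the weights of $f$.
\end{example}

\begin{example}
Let $f=f_s$ be as in Theorem \ref{thmC}(2). It is finite and injective, and it is an immersion outside $0$. So it is $\A$-finite, by the Mather--Gaffney criterion. Its local algebra is $Q=\C[y]/(y^4)$, and $M$ has the basis
\begin{gather*}
y^2e_j,\ y^3e_j\quad(n\le j\le2n-2),\qquad ye_{2n-1},\ y^2e_{2n-1},\\
ye_j,\ y^2e_j,\ y^3e_j\quad(2n\le j\le p).
\end{gather*}
Thus $n+\dim M=3(p-n)+3$, and the stable unfolding is in the nice dimensions.

We determine part of the $1$-jet of any lowerable field. Write $[q]h$ for the coefficient of the monomial $q$ in $h$. None of $3,6,7,11$ lies in $\Gamma\cup(\Gamma+1)$, where $\Gamma$ is the semigroup generated by $4$ and $9$. Hence every $h\in R=f^*\OO_p$ satisfies
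\begin{equation}\label{coef}
[x_iy^3]h=[x_iy^6]h=0,\qquad [x_iy^s]h=\delta_{1i}\,[y^9]h.
\end{equation}

Let $\xi=\sum a_i\partial_{x_i}+b\,\partial_y$ be lowerable, so that $\xi(R)\subset R$. Both $a_i(0,y)$ and $ya_i(0,y)$ lie in $\C\{y^4,y^9\}$, so $a_i(0,y)=O(y^8)$. From $y^3b\in R$ we get $b(0,y)=\beta y+O(y^5)$ for some $\beta\in\C$, and $[x_i]b=[x_iy^3]b=0$. Apply \eqref{coef} to
\[
h=\xi(y^9+x_1y^s)=9y^8b+sx_1y^{s-1}b+y^sa_1.
\]
This gives $[x_i]a_1=(9-s)\beta\,\delta_{1i}$. Therefore
\[
\xi(y)\equiv\beta y,\qquad \xi(x_1)\equiv(9-s)\beta x_1\pmod{\m_n^2}.
\]

Let $s=11$. Every lowerable field has both $\beta$ and $-2\beta$ as eigenvalues, so $f$ is not quasi-homogeneous. On the other hand, $f$ is graded if $y$ has weight $1$, every $x_i$ has weight $-2$, and the zero components have degree $9$. The weights of $M$ are then $-4,-3,2,3,6,7,8$. So $f$ has a substantial unfolding, by Proposition \ref{graded}.

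Let $s=7$. Then $f$ is weighted-homogeneous, with weight $1$ for $y$ and $2$ for every $x_i$. For any $f$-related pair, $L$ acts on $Q^p$ as $d\eta_0-\beta y\partial_y$. Since $d\eta_0\,df_0=df_0\,d\xi_0$, the map $d\eta_0$ has an eigenvector $v\in\im df_0=\langle e_1,\dots,e_{n-1}\rangle$ with eigenvalue $2\beta$. So $L(y^2v)=0$ in $M$. But $y^2v\ne0$ in $M$, because $y^2e_i=-y^3e_{n-1+i}$ there for $i<n$. Hence no stable unfolding is weakly substantial.
\end{example}

Finally, admissibility cannot be dropped from Theorems \ref{thmA} and \ref{thmB}, even in $\A_e$-codimension $1$. The computation below is the classical one for the Hessian deformation, see \cite{Wi}.

\begin{example}
Let $\varphi=x^3+y^{10}$, with weights $(10,3)$. Let $q_1=1,\dots,q_{18}=xy^8$ be the monomial basis of its Milnor algebra. The weights $c_i=30-\deg q_i$ of $B$ are non-zero, and exactly two are negative. Let $f\colon(\C^{18},0)\to(\C^{17},0)$ be the restriction of $G$ over $\{b_{18}=0\}$. The Euler field shows that $G$ is a substantial one-parameter unfolding of $f$.

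The relative Jacobian algebra of $\varphi_b$ is free over $\OO_B$ on the $q_i$, and in it $30\varphi_b=\sum c_ib_iq_i$. By \eqref{lift}, expanding $30q_j\varphi_b$ in this basis gives generators $\eta_j$ of $\Lift G$, of degrees $\deg q_j$. The linear part of $\eta_j(b_{18})$ is $c_ib_i$, where $q_iq_j=q_{18}$. So these functions generate $\m_B$, and $f$ has $\A_e$-codimension $1$ by Lemma \ref{damon}.

The generator $\eta_1$ is the Euler field, and the others have positive degree. So the eigenvalues of any liftable field of $G$ form a multiple of $(c_1,\dots,c_{18})$. A liftable field of $f$ extends to a projectable one of $G$, and keeps $17$ of these eigenvalues. They cannot all be positive, so $f$ is not quasi-homogeneous.
\end{example}

\end{document}
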